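# Universal Multi-Frequency Statistics of the Scattering Coefficient of Lossy Chaotic Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We derive the joint Probability Density Function (PDF) of the normalized scattering coefficient $s$ of a one-port chaotic cavity, and of its frequency derivatives, at any number of frequencies and for any amount of uniform loss. The result is exact within Random Matrix Theory (RMT) and covers all three Dyson classes. It is the product of a power of the determinant of the Pick matrix of the data, an exponential, and an explicit polynomial. As a special case we obtain the joint PDF of $|s|^2$ and the complex Wigner time delay, which is an elementary function even for time-reversal symmetric cavities. From it we prove that the real and imaginary parts of the delay have inverse-cube tails, and we find their amplitude.

**PACS#: 05.45.Mt, 03.65.Nk, 03.50.De**

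## *I. Introduction:*

The signal reflected from a chaotic cavity fluctuates strongly with frequency. Its statistics depend both on the chaotic interior and on the design of the port. Hemmady *et al.* [1] separated the two experimentally. Using the measured radiation impedance $R_{rad}+iX_{rad}$, they converted the cavity impedance $Z$ into a normalized impedance $z$ and a normalized scattering coefficient $s$,

$$Z=iX_{rad}+R_{rad}\,z,\qquad s=\frac{z-1}{z+1}. \tag{1}$$

They found that the phase of $s$ is uniform and independent of $r=|s|^2$. They also found that the PDF of $r$ agrees with Monte Carlo samples of the random coupling model [2], with the loss as the only parameter.

This one-frequency PDF is known exactly. It was obtained for Dyson index $\beta=2$ by Beenakker and Brouwer [3], for $\beta=4$ by Fyodorov and Savin [4], and for the time-reversal symmetric case $\beta=1$ by Savin, Sommers and Fyodorov [5]. Ref. [6] is a recent review.

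A frequency sweep contains much more information than its histogram, and less is known about it. The available results include correlation functions [7], the distribution of the time delay without loss [8], and representations of the whole random function by stochastic differential equations [9]. For lossy cavities, Chen, Anlage and Fyodorov introduced the complex Wigner time delay, which is proportional to $s'/s$. They found its mean, and they predicted and observed inverse-cube tails [10].

The closest earlier result is that of Fyodorov and Osman [11], who found the joint density of a resonance width and its non-orthogonality factor for $\beta=1,2$. As we explain in Section VI, this fixes the joint statistics of $r$ and the modulus of the delay, but not the phase of the delay. We know of no earlier formula for the PDF of the complex delay, or for the joint PDF of $s$ at two or more frequencies in a lossy cavity.

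This paper gives the joint PDF at any number of frequencies. The method is to remove the frequencies one at a time with the Schur–Nevanlinna algorithm. Each step changes the random matrix measure by a factor that can be computed exactly.

Section II describes the model and Section III states the results. Section IV proves the general formula. Section V treats the three Dyson classes and the time delay. Section VI makes contact with earlier exact results, and Section VII summarizes.

## *II. The Model:*

Let $k$ be the wave number, $\Delta k_n^2$ the mean spacing of the cavity eigenvalues, and $Q$ the quality factor. Frequency and loss combine into one complex variable,

$$\zeta=E+\frac{i\gamma}{4},\qquad E=\frac{\pi k^2}{\Delta k_n^2},\qquad \gamma=\frac{4\pi k^2}{Q\,\Delta k_n^2}. \tag{2}$$

Thus $\gamma$ is $4\pi$ times the loss parameter of Ref. [1]. The random coupling model is

$$z(\zeta)=-i\lim_{R\to\infty}\sum_{|E_l|<R}\frac{w_l}{E_l-\zeta}. \tag{3}$$

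The $E_l$ are the bulk levels of RMT (the Sine$_\beta$ process), with mean spacing $\pi$. The $w_l$ are Porter–Thomas weights, that is, Gamma variables of mean one and shape $\beta/2$, independent of each other and of the levels. We write $a=\beta/2$ throughout.

We obtain Eq. (3) as the limit of a finite model. Let $\omega$ be uniform on the unit circle. Let $\kappa_\nu$, $\nu\ge1$, have density $(a\nu/\pi)(1-|\kappa|^2)^{a\nu-1}$ in the unit disk, all these variables being independent. Starting from $D_0=1$ and $U_0=\omega$, define polynomials in $x$ by

$$D_\nu=D_{\nu-1}+\bar\kappa_\nu\,x\,U_{\nu-1},\qquad U_\nu=\kappa_\nu D_{\nu-1}+x\,U_{\nu-1}. \tag{4}$$

Then $F_N=U_N/D_N$ is a Blaschke product of degree $N$. This means that $U_N=\omega\prod_l(x-\chi_l)$ and $D_N=\prod_l(1-\bar\chi_lx)$ with $|\chi_l|<1$. We denote its law by $\mu_N$. For any Blaschke product $F$ we write $F=U_F/D_F$, normalized by $D_F(0)=1$.

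We use two published facts. First, Killip and Kozhan [12] showed that the zeros generated by Eq. (4) have joint density proportional to

$$\prod_{l,l'}(1-\chi_l\bar\chi_{l'})^{a-1}\prod_{l<l'}|\chi_l-\chi_{l'}|^2. \tag{5}$$

The zeros are independent of $\omega$, since they depend only on the products $\kappa_\nu\bar\omega$.

Second, Killip and Nenciu [13] showed that, in law,

$$\frac{1+xF_N(x)}{1-xF_N(x)}=\frac{1}{\sum_l w_l}\sum_{l=1}^{N+1}w_l\,\frac{e^{i\theta_l}+x}{e^{i\theta_l}-x},$$

where the $\theta_l$ form Dyson's circular ensemble with index $\beta$.

Put $x=e^{2i\zeta/N}$ and $\theta_l=2E_l/N$. The last fraction becomes $-i\cot[(E_l-\zeta)/N]$, and the $E_l$ converge to the Sine$_\beta$ process [14]. The number variance of an interval of length $L$ is at most $C\log(2+L)$, uniformly in $N$ [15]. The weighted count therefore has variance $O(1+L)$, and summation by parts shows that the terms with $|E_l|>R$ contribute $O(1/R)$ in mean square. Hence, in law and locally uniformly for $\mathrm{Im}\,\zeta>0$,

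$$F_N(e^{2i\zeta/N})\longrightarrow s(\zeta). \tag{6}$$

## *III. Results:*

### III(a): The Joint PDF:

Choose $K$ distinct points $\zeta_1,\dots,\zeta_K$ in the upper half plane. Their losses need not be equal. Choose an integer $m\ge1$ such that $p=\beta m/2$ is an integer, and put $n=Km$ and $\delta=Kp=an$. The data are the $n$ complex numbers

$$\mathbf s=\left(s^{(\mu)}(\zeta_l)/\mu!\right),\qquad 1\le l\le K,\quad 0\le\mu<m .$$

For $\beta=2$ or $4$ we may take $m=1$, so that only the values of $s$ appear. For $\beta=1$ we may take $m=2$, so that each value comes with its slope. Any finite set of values and derivatives is a subset of such data, for any rational $\beta$.

The Pick matrix of the data is

$$M_{l\mu,\,l'\mu'}=\frac{\partial_\zeta^{\mu}\,\partial_{\bar\xi}^{\mu'}}{\mu!\,\mu'!}\;\frac{i\,[1-s(\zeta)\overline{s(\xi)}]}{\zeta-\bar\xi}\,\Bigg|_{\zeta=\zeta_l,\ \xi=\zeta_{l'}}. \tag{7}$$

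Let $\mathbf e$ be the data vector of the constant function $1$. Let $A_l$ and $B_l$ be the $(l,m-1)$ components of $M^{-1}\mathbf e$ and $M^{-1}\mathbf s$.

We also need a polynomial $\mathcal F(A,B)$. Form a list of $2\delta$ triples $(\xi_i,g_i,h_i)$. Its first half contains each $(\zeta_l,\bar A_l,\bar B_l)$ exactly $p$ times. Its second half contains each $(\bar\zeta_l,B_l,A_l)$ exactly $p$ times. On functions of the $\delta$-element subsets $I\subset\{1,\dots,2\delta\}$, define two matrices by

$$(VT)(I)=2i\Big(\sum_{j\in I}\xi_j\Big)T(I),\qquad (\Lambda T)(I)=\sum_{I':\,|I\setminus I'|=1}\big[T(I)-T(I')\big].$$

Then set

$$T=\sum_{\nu\ge0}T^{(\nu)},\qquad T^{(0)}\equiv1,\qquad T^{(\nu)}=\left(\nu+\Lambda/a\right)^{-1}V\,T^{(\nu-1)}, \tag{8}$$

$$\mathcal F(A,B)=e^{-2ip\sum_l\bar\zeta_l}\sum_{|I|=\delta}T(I)\prod_{j\in I}h_j\prod_{j\notin I}g_j . \tag{9}$$

Since $-\Lambda$ generates a Markov chain, $\|T^{(\nu)}\|\le\|V\|^\nu/\nu!$ in the maximum norm. The series therefore converges for all frequencies and losses.

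**Theorem 1.** *The data $\mathbf s$ have a PDF with respect to Lebesgue measure on $\mathbb C^n$. It vanishes unless $M$ is positive definite, in which case*

$$P(\mathbf s)=\frac{\mathcal G_n\,\beta^{\,n+\beta n^2/2}}{\pi^n}\left[\frac{\prod_{l<l'}|\zeta_l-\zeta_{l'}|^{\beta+2}}{\prod_{l,l'}|\zeta_l-\bar\zeta_{l'}|}\right]^{m^2}(\det M)^{\beta/2-2}\;e^{-\beta\,\mathbf s^\dagger M^{-1}\mathbf s}\;\mathcal F(A,B). \tag{10}$$

*Here $\mathcal G_n=\prod_{j=1}^n\Gamma(1+aj)/\Gamma(1+a(n+j))$.*

Equation (10) is invariant under $\mathbf s\to e^{i\phi}\mathbf s$. The overall phase is thus uniform and independent of all magnitudes and relative phases. Ref. [1] tested the one-frequency case of this property.

The raw scattering coefficient $S$ is related to $s$ by a Möbius map fixed by the radiation scattering coefficient $S_{rad}$ (Eq. (5) of Ref. [1]). The PDF of the raw data is Eq. (10) multiplied by the Jacobian $\prod_l|\partial s/\partial S|^{2m}$. This holds even when $S_{rad}$ varies with frequency.

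### III(b): The Three Dyson Classes:

For the physical values of $\beta$, the series (8) can be summed. Let $\Omega$ be a uniformly distributed orthogonal projector of rank $\delta$ in $2\delta$ dimensions. It is quaternionic for $\beta=1$, complex for $\beta=2$, and real for $\beta=4$. Let $\Omega_I$ be its principal submatrix on $I$. The determinant of a quaternionic Hermitian matrix means the product of its eigenvalues.

**Theorem 2.** *For $\beta=1,2,4$, with $X_j=2i\xi_j$,*

$$T(I)=\binom{2\delta}{\delta}\Big\langle \det\Omega_I\;e^{\sum_jX_j\Omega_{jj}}\Big\rangle . \tag{11}$$

*For $\beta=2$ and $m=1$, this equals*

$$T(I)=\binom{2K}{K}\prod_{\nu=0}^{K-1}\frac{(K+\nu)!}{\nu!}\;\frac1{\Delta_I}\Big(\prod_{j\in I}\frac{\partial}{\partial X_j}\Big)\Bigg[\Delta_I\sum_{|I'|=K}\frac{e^{\sum_{j\in I'}X_j}}{\prod_{j\in I',\,k\notin I'}(X_j-X_k)}\Bigg], \tag{12}$$

*where $\Delta_I$ is the Vandermonde product of the $X_j$ with $j\in I$.*

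With broken time-reversal symmetry, the PDF of $s$ at any number of frequencies is therefore an elementary function.

### III(c): The Complex Time Delay:

In units of the Heisenberg time, the complex Wigner time delay is $\tau=s'/(2is)$. Define

$$\frac1v=1-\frac{\gamma^2r|\tau|^2}{(1-r)^2},\qquad y=\frac{v\,r\,|1-r-\gamma\tau|^2}{(1-r)^3}.$$

**Theorem 3.** *For $\beta=1,2,4$ and any $\gamma>0$, the joint PDF of $r$, $\mathrm{Re}\,\tau$ and $\mathrm{Im}\,\tau$ is*

$$P(r,\tau)=\frac{\gamma^2\,r\,v^{\beta/2+2}}{\pi(1-r)^4}\,\exp\Big[-\frac{\beta\gamma}{2}\Big(\frac r{1-r}+y\Big)\Big]f_\beta(y) \tag{13}$$

*for $\gamma\sqrt r\,|\tau|<1-r$, and zero otherwise. Here $f_\beta$ is the polynomial*

$$f_\beta(y)=\frac{\Gamma(1+a)\,(a\gamma)^{2\beta+2}}{\Gamma(1+2a)\,\Gamma(1+3a)}\Big\langle\prod_{j=1}^\beta(1+y-t_j)\,e^{-\gamma t_j}\Big\rangle , \tag{14}$$

*where the $t_j\in[0,1]$ have density proportional to $\prod_j[t_j(1-t_j)]^{2/\beta-1}\prod_{j<k}|t_j-t_k|^{4/\beta}$.*

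*As $x\to\pm\infty$, the PDFs of $x=\mathrm{Re}\,\tau$ and of $x=\mathrm{Im}\,\tau$ both satisfy*

$$P(x)\sim\frac{\rho_\beta(\gamma)}{2|x|^3},\qquad \rho_\beta(\gamma)=\frac1{\gamma^2}\int_0^\infty y\,(1+y)^{a-1}e^{-a\gamma y}f_\beta(y)\,dy . \tag{15}$$

Carrying out the integrals in Eq. (14) gives

$$f_1(y)=\tfrac14\Big\{\big[\gamma-2+(\gamma+2)e^{-\gamma}\big]\gamma y+\gamma^2-4\gamma+6-2(\gamma+3)e^{-\gamma}\Big\}, \tag{16}$$

$$\begin{aligned}f_2(y)={}&\big[1-(\gamma^2+2)e^{-\gamma}+e^{-2\gamma}\big]\gamma^2y^2\\&+\big[2\gamma-4-(\gamma^3-2\gamma^2+2\gamma-8)e^{-\gamma}-4e^{-2\gamma}\big]\gamma y\\&+\gamma^2-4\gamma+2+(\gamma^3+\gamma^2+4\gamma-4)e^{-\gamma}+2e^{-2\gamma}.\end{aligned} \tag{17}$$

Equations (13) and (16) are the ones that apply to the cavity of Ref. [1].

## *IV. Derivation of the Joint PDF:*

The proof of Theorem 1 has four parts. We first remove one frequency at finite $N$. We then compute the moments that this operation produces. Next we remove all the frequencies and let $N\to\infty$. Finally we express the answer through the Pick matrix.

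### IV(a): Removing One Frequency:

Fix $|x_0|<1$ and let $b(x)=(x-x_0)/(1-\bar x_0x)$. Every Blaschke product $F$ of degree $N$ can be written uniquely as

$$F=\frac{\alpha+bG}{1+\bar\alpha\,bG}, \tag{18}$$

where $\alpha=F(x_0)$ and $G$ is a Blaschke product of degree $N-1$ [16]. In terms of polynomials,

$$\begin{pmatrix}D_F\\U_F\end{pmatrix}=\frac1{1-\bar\alpha x_0G(0)}\begin{pmatrix}1&\bar\alpha\\ \alpha&1\end{pmatrix}\begin{pmatrix}(1-\bar x_0x)\,D_G\\(x-x_0)\,U_G\end{pmatrix}. \tag{19}$$

We claim that

$$\mu_N(dF)=\frac{aN}{\pi}\,\frac{(1-|x_0|^2)^{a+1}\,(1-|\alpha|^2)^{aN-1}}{|1-\bar\alpha x_0G(0)|^{2aN+2}}\;|D_G(x_0)|^{2a}\;d^2\alpha\;\mu_{N-1}(dG). \tag{20}$$

To prove this, let $\mu_N^b$ be the law of $F_N\circ b$. Both $\mu_N$ and $\mu_N^b$ are invariant under multiplication by a constant phase, so we need only compare the laws of the zeros.

Substitute $\chi_l\to b(\chi_l)$ in Eq. (5). The first product, the second product and the area element each acquire a power of $\prod_l|b'(\chi_l)|$. The exponents are $N(a-1)$, $N-1$ and $2$, with sum $aN+1$. Hence

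$$\frac{d\mu_N^b}{d\mu_N}(F)=\left[\frac{(1-|x_0|^2)^N}{|D_F(x_0)|^2}\right]^{aN+1}. \tag{21}$$

This is a Poisson kernel [17], acting here on the frequency variable.

Now compose the last step of Eq. (4) with $b$. It takes the form (18), with $\alpha=\kappa_N$ and $G=F_{N-1}\circ b$. Therefore

$$\mu_N^b(dF)=\frac{aN}\pi(1-|\alpha|^2)^{aN-1}\,d^2\alpha\;\mu^b_{N-1}(dG).$$

Apply Eq. (21) on both sides, and use $D_F(x_0)=(1-|x_0|^2)D_G(x_0)/(1-\bar\alpha x_0G(0))$ from Eq. (19). This gives Eq. (20).

### IV(b): Moments of the Polynomials:

We show that, for $N'=N-O(1)$ and $x_l=e^{2i\zeta_l/N}$,

$$\Big\langle\prod_{l=1}^K\big|\bar A_lD_{N'}(x_l)-\bar B_lU_{N'}(x_l)\big|^{2p}\Big\rangle=\mathcal G_n\,(aN)^{an^2}\,\big[\mathcal F(A,B)+o(1)\big], \tag{22}$$

uniformly for bounded $A$ and $B$.

For a $\delta$-element subset $I$, put

$$Y_\nu(I)=\Big\langle\omega^{-\delta}\prod_{j\in I}U_\nu(e^{2i\xi_j/N})\prod_{j\notin I}D_\nu(e^{2i\xi_j/N})\Big\rangle .$$

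Then $Y_0\equiv1$. Insert Eq. (4) and expand. Only terms with equal powers of $\kappa_\nu$ and $\bar\kappa_\nu$ survive the average, so

$$Y_\nu=R_\nu\,e^{V/N}\,Y_{\nu-1},\qquad R_\nu(I,I')=\langle|\kappa_\nu|^{2d}\rangle=\frac{d!}{(a\nu+1)\cdots(a\nu+d)},$$

where $d=|I\setminus I'|$. There are $\binom\delta d^2$ subsets $I'$ for each $d$. By the Chu–Vandermonde identity, every row of $R_\nu$ has the sum

$$\sigma_\nu=\frac{\Gamma(a\nu+1)\,\Gamma(a\nu+2\delta+1)}{\Gamma(a\nu+\delta+1)^2}.$$

Because $\delta=an$, the product of these sums telescopes, and $\prod_{\nu\le N'}\sigma_\nu\sim\mathcal G_n(aN)^{an^2}$.

The stochastic matrix $R_\nu/\sigma_\nu$ equals $1-\Lambda/(a\nu)+O(\nu^{-2})$. Both $\Lambda$ and the remainder annihilate constants. We compare the recursion with the entire function $T_t=\sum_\nu t^\nu T^{(\nu)}$, which solves

$$t\,\frac{dT_t}{dt}=\Big(tV-\frac\Lambda a\Big)T_t,\qquad T_0\equiv1. \tag{23}$$

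For $t=\nu/N\le1$, Taylor's formula gives $e^{V/N}T_{t-1/N}=T_t+\Lambda T_t/(a\nu)+O(N^{-2})$. Since $T_t=1+O(t)$, it follows that

$$\frac{R_\nu}{\sigma_\nu}\,e^{V/N}\,T_{(\nu-1)/N}=T_{\nu/N}+O\Big(\frac1{\nu N}\Big).$$

The later steps amplify each error by at most $e^{\|V\|}$. Hence

$$Y_{N'}\Big/\prod_{\nu\le N'}\sigma_\nu=T+O(N^{-1}\log N).$$

Finally, the product forms of $U_{N'}$ and $D_{N'}$ give

$$\overline{D_{N'}(x)}=\bar\omega\,\bar x^{N'}U_{N'}(1/\bar x),\qquad \overline{U_{N'}(x)}=\bar\omega\,\bar x^{N'}D_{N'}(1/\bar x).$$

Use these relations for the conjugated factors on the left of Eq. (22), and expand. The average over $\omega$ keeps the terms with exactly $\delta$ factors $U_{N'}$. Such terms contain equally many factors $B$ and $\bar B$, so the minus signs cancel. The result is the sum in Eq. (9), which proves Eq. (22).

### IV(c): Removing All the Frequencies:

List the frequencies as $\lambda_1,\dots,\lambda_n$, with each $\zeta_l$ repeated $m$ times in succession. From here on, $x_j=e^{2i\lambda_j/N}$, $\gamma_j=4\,\mathrm{Im}\,\lambda_j$ and $N_j=N-j+1$.

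Apply Eq. (18) at $x_1,\dots,x_n$ in turn. This produces parameters $\alpha_1,\dots,\alpha_n$ and Blaschke products $G_0=F_N,G_1,\dots,G_n$. The values $c_j=G_j(0)$ obey

$$c_{j-1}=\frac{\alpha_j-x_jc_j}{1-\bar\alpha_jx_jc_j},\qquad 1-|c_{j-1}|^2=\frac{(1-|\alpha_j|^2)(1-|x_jc_j|^2)}{|1-\bar\alpha_jx_jc_j|^2}. \tag{24}$$

We use the notation

$$\mathcal A(\alpha)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}1&\bar\alpha\\ \alpha&1\end{pmatrix},\qquad \Psi_j=\frac1{\sqrt{1-|c_j|^2}}\begin{pmatrix}D_{G_j}\\U_{G_j}\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix}.$$

When $G_n$ has law $\mu_{N-n}$, Eq. (4) shows that $c_n$ is distributed as $\kappa_{N-n}$. It also shows that $\Psi_n=\mathcal A(c_n)(D_{N'},xU_{N'})^T$, where $N'=N-n-1$ and the polynomials are independent of $c_n$.

Using Eq. (20) $n$ times, together with Eq. (24), we obtain the exact density of the parameters:

$$P_N(\alpha)=\frac{a(N-n)}\pi\int\frac{d^2c_n}{(1-|c_n|^2)^2}\,(1-|c_0|^2)^{aN+1}\,\Big\langle\prod_{j=1}^nW_j\Big\rangle , \tag{25}$$

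$$W_j=\frac{aN_j}{\pi}\,\frac{(1-|x_j|^2)^{a+1}}{(1-|\alpha_j|^2)^2}\left[\frac{1-|c_j|^2}{1-|x_jc_j|^2}\right]^{aN_j+1}\big|e_1^T\Psi_j(x_j)\big|^{2a}.$$

The average is over $D_{N'}$ and $U_{N'}$. We now let $N\to\infty$, with the $\alpha_j$ in a compact subset of the disk.

*The region $|c_0|>1/2$.* The square bracket in $W_j$ is at most one, and also at most $(1-|c_j|^2)/(1-|x_j|^2)$. It therefore absorbs all negative powers of $1-|c_j|^2$ at the cost of a fixed power of $N$. By Eq. (19) and $|U_{N'}|\le|D_{N'}|$, we have $|D_{G_j}(x_j)|\le C|D_{N'}(x_j)|$. Equation (22) with $B=0$ then bounds the remaining average by a power of $N$. The factor $(1-|c_0|^2)^{aN+1}$ is exponentially small, so this region does not contribute.

*The region $|c_0|\le1/2$.* For large $N$, all the $c_j$ stay in a compact subset of the disk. The following statements hold uniformly there.

1. The map $c_n\mapsto c_0$ tends to an automorphism of the disk, which preserves the measure $d^2c/(1-|c|^2)^2$.
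2. We have $N(1-|x_j|^2)\to\gamma_j$. The power of the square bracket tends to $e^{-a\gamma_jy_j}$, where $y_j=|c_j|^2/(1-|c_j|^2)$.
3. Up to a phase, Eq. (19) gives $e_1^T\Psi_j(x_j)=(2/N)^{n-j}[\ell_j+o(1)]\,(D_{N'}(x_j),U_{N'}(x_j))^T$. The row $\ell_j$ is

$$\ell_j=e_1^T\,\mathcal B_{j+1}(\lambda_j)\cdots\mathcal B_n(\lambda_j)\,\mathcal A(c_n),\qquad \mathcal B_k(\zeta)=\mathcal A(\alpha_k)\begin{pmatrix}\zeta-\bar\lambda_k&0\\0&\lambda_k-\zeta\end{pmatrix}. \tag{26}$$

By Eq. (19), the $m$ rows that belong to one frequency are proportional to each other, even at finite $N$. Their exponents add up to $2am=2p$, so Eq. (22) applies.

The weight $a(N-n)(1-|c_0|^2)^{aN+1}/\pi$ concentrates at $c_0=0$ with unit mass. Hence $P_N$ converges locally uniformly to

$$P(\alpha)=\mathcal G_n\,a^{an^2}\,2^{an(n-1)}\prod_{j=1}^n\frac{a\,\gamma_j^{a+1}e^{-a\gamma_jy_j}}{\pi(1-|\alpha_j|^2)^2}\;\Big[\!\Big[\prod_{j=1}^n|\ell_j\psi(\lambda_j)|^{2a}\Big]\!\Big], \tag{27}$$

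where now

$$c_0=0,\qquad c_j=\frac{\alpha_j-c_{j-1}}{1-\bar\alpha_jc_{j-1}} .$$

Here $\psi=(\psi_1,\psi_2)^T$ stands for $(D_{N'},U_{N'})^T$. The double bracket is the normalized limit in Eq. (22). It replaces $\prod_l|\bar A_l\psi_1(\zeta_l)-\bar B_l\psi_2(\zeta_l)|^{2p}$ by $\mathcal F(A,B)$.

The factor $b$ in step $j$ tends to $(\lambda_j-\zeta)/(\zeta-\bar\lambda_j)$. By Eq. (6), the $\alpha_j$ converge in law to the parameters obtained from $s$ with these limiting factors. The limits lie in the open disk, because $s$ is not rational. Thus Eq. (27) is their joint PDF.

### IV(d): Passage to the Pick Matrix:

By the Nevanlinna–Pick theorem, the map $\alpha\mapsto\mathbf s$ is a bijection from the polydisk onto the set $M>0$ [16]. It remains to change variables. The algebra is classical [18], and we give the steps that are needed.

Suppose first that the $\lambda_j$ are distinct, and write $s_j=s(\lambda_j)$. Let $J=\mathrm{diag}(1,-1)$ and

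$$H_j=\mathcal A(\alpha_1)J\cdots\mathcal A(\alpha_j)J,\qquad \mathbf w_j=H_je_1,\qquad \Theta_j(\zeta)=1+\frac{i\gamma_j}2\,\frac{\mathbf w_j\mathbf w_j^\dagger J}{\zeta-\lambda_j}.$$

We have $H_j^\dagger JH_j=J$ and $H_j(1,c_j)^T\propto e_1$. These relations have three consequences.

- The second component of $\mathbf w_j$ has squared modulus $y_j$.
- The matrices of Eq. (26) are $\mathcal B_j(\zeta)=(\zeta-\lambda_j)H_{j-1}^{-1}\Theta_j(\zeta)H_j$, with $H_0=1$.
- The matrix $H_n\mathcal A(c_n)$ is diagonal and unitary. It only changes the phases of $\psi_1$ and $\psi_2$, which does not affect the average, so we omit it.

Therefore

$$\ell_j=\prod_{k>j}(\lambda_j-\lambda_k)\;\mathbf w_j^\dagger J\,\Theta_{j+1}(\lambda_j)\cdots\Theta_n(\lambda_j). \tag{28}$$

The definition of $\alpha_j$ says that, for some scalars $d_j\ne0$,

$$\mathbf u_j:=(1,s_j)^T=d_j\,\Theta_1(\lambda_j)\cdots\Theta_{j-1}(\lambda_j)\,\mathbf w_j. \tag{29}$$

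*The determinant.* We have $M_{jk}=i\,\mathbf u_k^\dagger J\mathbf u_j/(\lambda_j-\bar\lambda_k)$, so $M_{11}=2|d_1|^2/\gamma_1$. Replacing $\mathbf u_j$ by $\Theta_1(\lambda_j)^{-1}\mathbf u_j$ multiplies its component along $\mathbf w_1$ by $b_j=(\lambda_j-\lambda_1)/(\lambda_j-\bar\lambda_1)$. It leaves the $J$-orthogonal component unchanged. Since

$$1-b_j\bar b_k=-\frac{i\gamma_1}{2}\,\frac{\lambda_j-\bar\lambda_k}{(\lambda_j-\bar\lambda_1)(\bar\lambda_k-\lambda_1)},$$

this replaces $M_{jk}$ by the Schur complement $M_{jk}-M_{j1}M_{1k}/M_{11}$. By induction,

$$\det M=\prod_j\frac{2|d_j|^2}{\gamma_j}. \tag{30}$$

*The exponent and the rows.* By Eq. (29), the product $\Theta=\Theta_1\cdots\Theta_n$ has the partial fraction expansion

$$\Theta(\zeta)=1+i\sum_j\frac{\mathbf u_j\mathbf r_j}{\zeta-\lambda_j},\qquad \mathbf r_j=\frac{\gamma_j}{2d_j}\,\mathbf w_j^\dagger J\,\Theta_{j+1}(\lambda_j)\cdots\Theta_n(\lambda_j).$$

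Each factor, and hence the product, satisfies $\Theta(\bar\zeta)^\dagger J\Theta(\zeta)=J$. The residue of this identity at $\lambda_k$ gives $\mathbf u_k^\dagger J\Theta(\bar\lambda_k)=0$, that is, $\sum_jM_{jk}\mathbf r_j=(1,-\bar s_k)$. Thus $\mathbf r_j=(\bar A_j,-\bar B_j)$.

Now compare the $1/\zeta$ terms of $\Theta_{22}$ in the product and in the partial fractions. This gives

$$\sum_j\gamma_jy_j=2\,\mathbf s^\dagger M^{-1}\mathbf s. \tag{31}$$

With $\Delta=\prod_{j<k}|\lambda_j-\lambda_k|$, Eqs. (28) and (30) give, for any $\psi$,

$$\prod_j|\ell_j\psi(\lambda_j)|^2=\Delta^2\,\det M\,\prod_j\frac2{\gamma_j}\,|\mathbf r_j\psi(\lambda_j)|^2. \tag{32}$$

*The Jacobian.* Fix $\alpha_1,\dots,\alpha_{j-1}$. Since $\mathbf w_j=H_{j-1}(1,\alpha_j)^T/\sqrt{1-|\alpha_j|^2}$, Eq. (29) makes $\alpha_j$ a Möbius function of $s_j$, with

$$\Big|\frac{\partial\alpha_j}{\partial s_j}\Big|=\frac{1-|\alpha_j|^2}{|d_j|^2}\prod_{k<j}\Big|\frac{\lambda_j-\lambda_k}{\lambda_j-\bar\lambda_k}\Big| .$$

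The change of variables is triangular, so

$$\prod_j\frac{d^2\alpha_j}{(1-|\alpha_j|^2)^2}=\frac{\Delta^2\,(\det M)^{-2}}{\prod_{j,k}|\lambda_j-\bar\lambda_k|}\prod_j\frac2{\gamma_j}\,d^2s_j. \tag{33}$$

Inserting Eqs. (31)–(33) in Eq. (27) gives Eq. (10) for $m=1$.

*Repeated frequencies.* Equations (31)–(33) are algebraic identities. We may therefore let the $\lambda_j$ merge in groups of $m$, at fixed $\alpha$ and fixed continuous $\psi$, before taking any average.

Let $\mathcal L$ be the triangular matrix that converts values into divided differences within each group. Let $\Delta_0$ be the part of $\Delta$ that comes from pairs within a group, so that $|\det\mathcal L|=1/\Delta_0$. The quantities $\mathcal L\mathbf s$, $\mathcal L\mathbf e$ and $\mathcal LM\mathcal L^\dagger$ depend smoothly on $\alpha$ and $\lambda$. They tend to the data vectors and Pick matrix of Section III(a).

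The right side of Eq. (31) is unchanged by this substitution. From $M^{-1}=\mathcal L^\dagger(\mathcal LM\mathcal L^\dagger)^{-1}\mathcal L$ we obtain

$$\mathbf r_j\prod_{k}(\lambda_j-\lambda_k)\longrightarrow(\bar A_l,-\bar B_l),$$

where $k$ runs over the other members of the group $l$ that contains $j$.

The powers of $\Delta_0$ cancel. The factors $\Delta$ contribute $2a+2$, the determinant contributes $2(a-2)$, the volume element contributes $2$, and the rows contribute $-4a$. Each remaining factor $|\zeta_l-\zeta_{l'}|$ or $|\zeta_l-\bar\zeta_{l'}|$ occurs $m^2$ times. Inserting the limiting identity in Eq. (27) gives Eq. (10). ∎

## *V. The Dyson Classes and the Time Delay:*

### V(a): Proof of Theorem 2:

Integrals over projectors are familiar from averages of characteristic polynomials [19]. We verify Eq. (11) directly. Put $\varphi_I=\det\Omega_I$ and $\Phi=\sum_jX_j\Omega_{jj}$.

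For each pair $j<k$ and each of the $4/\beta$ basis units $u$ of the number field, rotate the basis vectors by

$$e_j\to e_j\cos\theta+e_ku\sin\theta,\qquad e_k\to e_k\cos\theta-e_j\bar u\sin\theta .$$

Let $\partial$ denote the derivative at $\theta=0$. These rotations preserve the law of $\Omega$, and

$$\partial\Phi=2(X_j-X_k)\,\mathrm{Re}(\Omega_{jk}u).$$

The minor $\varphi_I$ changes only if exactly one of the two indices, say $j$, lies in $I$. By the Schur complement formula, it is then a Hermitian form in $e_j$. Hence

$$\partial\varphi_I=2\varphi_I\,\mathrm{Re}(Z_{jk}u),\qquad \partial^2\varphi_I=2(\varphi_{I'}-\varphi_I).$$

Here $I'$ is $I$ with $j$ replaced by $k$, and $Z=\Omega_I^{-1}\Omega_{I,\bullet}$, where $\Omega_{I,\bullet}$ consists of the rows of $\Omega$ in $I$.

Because $\Omega^2=\Omega$, we have $\sum_kZ_{jk}\Omega_{kj}=1$. Because $\Omega$ has rank $\delta$, we have $\sum_{j\in I}\Omega_{kj}Z_{jk}=\Omega_{kk}$. Summing over all the rotations therefore gives

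$$\sum\partial^2\varphi=-\frac8\beta\,\Lambda\varphi,\qquad \sum\partial\varphi\,\partial\Phi=4(V-\Phi)\varphi .$$

Invariance of the measure implies $\sum\langle\partial(e^{t\Phi}\partial\varphi)\rangle=0$. This says that $\langle\varphi\,e^{t\Phi}\rangle$ satisfies the differential equation in Eq. (23). At $t=0$ its components are equal and sum to one. The analytic solution is unique by Eq. (8), so Eq. (11) follows.

For $\beta=2$, the factor $\det\Omega_I$ is produced by applying $\det(\partial/\partial X_{jk})_{j,k\in I}$ to $\langle e^{\mathrm{tr}X\Omega}\rangle$. On unitarily invariant functions of the block $I$, this operator acts as $\Delta_I^{-1}(\prod_{j\in I}\partial/\partial X_j)\Delta_I$ [20]. The average is a Harish-Chandra–Itzykson–Zuber integral [20]. It equals the sum over $I'$ in Eq. (12), multiplied by $\prod_{\nu<K}(K+\nu)!/\nu!$. This gives Eq. (12). ∎

### V(b): Proof of Theorem 3:

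Take $K=1$ and $m=2$ in Eq. (27), so that $\delta=\beta$. The two parameters are

$$\alpha_1=s,\qquad \alpha_2=q=\frac{\gamma\tau s}{1-r}.$$

Then $v=1/(1-|q|^2)$, $y_1=r/(1-r)$ and $y_2=v|s-q|^2/(1-r)=y$. Equation (26) gives

$$\ell_2=\sqrt{1+y}\,(1,\bar c_2),\qquad \ell_1=\tfrac{i\gamma}2\sqrt v\;\ell_2 .$$

For $K=1$ the polynomial $\mathcal F$ depends only on $|A|$ and $|B|$. We therefore need $\mathcal F(\sqrt{1+y},\sqrt y)$.

Write $\Omega=WW^\dagger$ with $W^\dagger W=1$. The Cauchy–Binet formula gives

$$\sum_I\det\Omega_I\prod_{j\in I}h_j\prod_{j\notin I}g_j=\Big(\prod_jg_j\Big)\det\big[W^\dagger\,\mathrm{diag}(h_j/g_j)\,W\big]=\prod_{j=1}^\beta(1+y-t_j),$$

where the $t_j$ are the eigenvalues of the upper left $\beta\times\beta$ block of $\Omega$. They have the Jacobi density stated after Eq. (14) [21]. The exponentials in Eqs. (9) and (11) combine into $e^{-\gamma\sum_jt_j}$. Collecting the constants, we find

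$$P(s,q)=\frac{v^{a+2}}{\pi^2(1-r)^2}\,\exp\Big[-a\gamma\Big(\frac r{1-r}+y\Big)\Big]f_\beta(y). \tag{34}$$

Substitute $d^2q=\gamma^2r(1-r)^{-2}d^2\tau$ and integrate over the phase of $s$. This gives Eq. (13).

For the tails, fix $\tau$ and use $q$ as the integration variable in place of $s$. Then

$$P(\tau)=\frac1{\gamma^2|\tau|^4}\int_{|q|<1}d^2q\;|q|^2\,\frac{(1-r)^3}{1+r}\,P(s,q),\qquad \frac s{1-r}=\frac q{\gamma\tau}.$$

The density (34) is continuous. It is also bounded, because $v\le4(1+y)/(1-r)$. As $|\tau|\to\infty$ we have $s\to0$, where $v=1+y$. Dominated convergence gives

$$|\tau|^4P(\tau)\to\rho_\beta(\gamma)/\pi,$$

uniformly in the direction of $\tau$. Integrating over either Cartesian component of $\tau$ gives Eq. (15). ∎

## *VI. Relationship to Earlier Exact Results:*

*One frequency.* For $\beta=2$ and $K=m=1$, Eq. (11) gives

$$\mathcal F=2\int_0^1\big[|A|^2(1-t)+|B|^2t\big]e^{-\gamma t}\,dt .$$

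Equation (10) then reduces to

$$P(r)=\frac{e^{-\gamma/(1-r)}}{(1-r)^3}\Big[\gamma(e^\gamma-1)+(1+\gamma-e^\gamma)(1-r)\Big],$$

which is the result of Ref. [3].

The same expression follows by integrating Eq. (34) over $q$, which checks the case of repeated frequencies. In the variable $(s-q)/(1-\bar sq)$, the angular mean of $v$ is $(1+2y)/(1-r)-y$. The required integrals follow from Eq. (17):

$$\int_0^\infty(1+2y)\,e^{-\gamma y}f_2\,dy=\gamma(1-e^{-\gamma}),\qquad \int_0^\infty y\,e^{-\gamma y}f_2\,dy=1-(1+\gamma)e^{-\gamma}.$$

*Resonance widths.* By the Kac–Rice formula, the mean density of zeros of $s(\zeta)$ is $\langle\delta^2(s)|s'|^2\rangle=4\rho_\beta(\gamma)/\pi$. The zeros are the mirror images of the poles. Hence the tail amplitude $\rho_\beta$ is the PDF of the scaled resonance widths of the perfectly coupled cavity, evaluated at the loss $\gamma$. For $\beta=2$ we recover the known form $\rho_2=[1-(1+\gamma)e^{-\gamma}]/\gamma^2$ [22].

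*Non-orthogonality.* With a constant non-ideal coupling, the zeros of $S$ are the points where $s$ takes a fixed value. At such a point the non-orthogonality factor of Ref. [11] equals $1/|q|^2$. By the Kac–Rice formula, the densities of Ref. [11] are therefore proportional to $|q|^2P(s,q)$ averaged over the phase of $q$.

That average produces their Bessel function $I_0$. For $\beta=1$, their differential operator $\mathbb L_1$, acting on $e^{-(1+2y)\gamma/4}$, produces the polynomial (16) up to a factor that depends only on $\gamma$. Equation (13) retains the phase, which is needed to obtain the distributions of $\mathrm{Re}\,\tau$ and $\mathrm{Im}\,\tau$. It also covers $\beta=4$.

## *VII. Conclusions:*

Equation (10) gives all the finite-dimensional distributions of the normalized scattering coefficient of a lossy chaotic cavity, viewed as a random function of frequency. The universal PDF measured in Ref. [1] is its simplest marginal. For $\beta=2$ and $4$ the formula gives the PDF of the values of $s$ directly. For $\beta=1$ it gives values and slopes together, and the PDF of the values alone is an integral over the slopes.

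The derivation assumes one port, uniform loss and the random coupling model. We have not compared the results with measured data. Once the loss has been determined, Eqs. (13) and (16) have no free parameters, so they can be tested on frequency sweeps of the kind recorded in Ref. [1].
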